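\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}

\DeclareMathOperator\prob{prob}
\DeclareMathOperator\Vol{Vol}
\DeclareMathOperator\MV{MV}
\newcommand{\Sch}{\mathfrak{S}}

\begin{document}

\title{Divided Symmetrization Beyond the Path:\\ Schubert Universality and Volumes of Coin Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The divided symmetrizations of Schubert polynomials over a unit interval graph
are the Schubert coefficients of a regular semisimple Hessenberg variety. A
positive rule for them is known when the graph is a path. We prove that for the
$m$-th power of the path on $3m$ vertices these numbers include every Schubert
structure constant of $S_m$. Hence a positive rule for all Hessenberg varieties
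exists if and only if there is one for multiplying Schubert polynomials.

We also extend Petrov's probabilistic formula from the simple walk on a cycle to
every Markov chain. The probability that internal diffusion limited aggregation
produces a given set is a determinant times a mixed volume of explicit
polytopes, so it satisfies the Alexandrov--Fenchel inequalities.
\end{abstract}

\section{Introduction}

Let $G$ be a graph on $[n]=\{1,\dots,n\}$ whose edge set $E$ consists of pairs
$i<j$. Following Petrov \cite{Pe}, put
$$
DS_G(f)=\sum_{\pi\in S_n}\pi\left(\frac{f(x_1,\dots,x_n)}{\prod_{(i,j)\in E}(x_i-x_j)}\right).
$$
For the complete graph we write simply $DS$. This is the divided difference
operator of the longest permutation $w_0$, and
$$
DS_G(f)=DS(f\gamma_G),\qquad \gamma_G=\prod_{i<j,\ (i,j)\notin E}(x_i-x_j).
$$
Thus $DS_G(f)$ is a number when $f$ is homogeneous of degree $|E|$. Petrov
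computed this number by counting permutations when $G$ is a tree, and by a
random game with coins when $G$ is a path. We study how far counting formulae
and probabilistic formulae of this kind can be extended.

Take a nondecreasing function $h\colon[n]\to[n]$ with $h(i)\geq i$, and let $G_h$
be the unit interval graph with edges $i<j\leq h(i)$. For a Schubert polynomial
$\Sch_w$ of degree $\ell(w)=|E|$ put
$$
a_w(h)=DS_{G_h}(\Sch_w).
$$
Let $X$ be an $n\times n$ matrix with distinct eigenvalues. The flags $V_\bullet$
in $\mathbb{C}^n$ with $XV_i\subset V_{h(i)}$ for all $i$ form a Hessenberg
variety, and its cohomology class is $\gamma_{G_h}$, see \cite{AT}. So $a_w(h)$
is the coefficient of a Schubert variety in this class, and it is a nonnegative
integer.

The problem of finding a positive rule for $a_w(h)$ goes back to Anderson and
Tymoczko \cite{AT}, who solved it in small codimension. For the path the variety
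is the permutahedral one. In this case Nadeau and Tewari derived a formula with
denominators from the coin game \cite{NT1}, and later a counting rule \cite{NT2}.
For general $h$, the formula of \cite{AT} and the degenerations of Knutson,
Sanchez and Sherman-Bennett \cite{KSS} express $a_w(h)$ as a sum of special
Schubert structure constants. A positive rule for arbitrary structure constants
is the central open problem of Schubert calculus (see \cite{Yu} for its present
state). One could hope that the special constants needed here are easier.

In Section 2 we show that they are not. The Hessenberg coefficients of powers
of a path contain all intersection numbers of Schubert varieties
(Theorem \ref{universal}), and the two problems are equivalent
(Corollary \ref{equivalence}). This happens already for graphs with independence
number three, while a rule does exist for independence number two. We do not
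obtain a positive rule for all $h$, and the $k$-th powers of paths with fixed
$k\geq2$ remain open.

In Section 3 we show that the probabilistic formula extends without any
restriction. It holds for an arbitrary Markov chain once divided symmetrization
is read as a mixed volume (Theorem \ref{walk}). The two sections are independent.

\section{Power of a path}

We begin with two standard facts about the flag variety, proved here in the form
that we need. For an interval $I\subset[n]$, let $x_I$ be the corresponding set of
variables. Let $J_I$ be the ideal generated by the symmetric polynomials in $x_I$
with zero constant term. Denote by $\langle f\rangle_I$ the result of applying
$DS$ in the variables $x_I$, with the other variables as parameters, and then
setting $x_I=0$. Since $DS$ is linear over symmetric polynomials,
$\langle f\rangle_I=0$ for $f\in J_I$.

\begin{lemma}\label{point}
Split an interval $I$ into an initial part $A$ of size $a$ and the remaining part
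$B$ of size $b$. Put $N=\prod_{i\in A}x_i^{b}$. Then

(i) $N\equiv\prod_{j\in B}(-x_j)^a \pmod{J_I}$;

(ii) $N\cdot(J_A+J_B)\subset J_I$;

(iii) $\langle Ng\rangle_I=\langle\langle g\rangle_A\rangle_B$ for every polynomial $g$.
\end{lemma}

\begin{proof}
Let $e_r$ and $h_r$ denote the elementary and complete symmetric polynomials.
Modulo $J_I$ we have $\prod_{i\in I}(1-x_iz)\equiv1$. Hence
$h_r(x_A)\equiv e_r(-x_B)$, which is zero for $r>b$.

The monomial $N$ is the Schur polynomial $s_{(b^a)}(x_A)$. The two
Jacobi--Trudi identities therefore give $N\equiv s_{(a^b)}(-x_B)$, and this is (i).

For $1\leq r\leq a$, the product $Ne_r(x_A)$ is a Schur polynomial in $x_A$ whose
first part is $b+1$. The first row of its Jacobi--Trudi determinant lies in
$J_I$, so $NJ_A\subset J_I$. As $J_B\subset J_A+J_I$, we get (ii).

In (iii) we may assume that $g$ is a homogeneous polynomial in $x_I$ of degree
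$\binom a2+\binom b2$, since other degrees contribute zero to both sides. Sum
first over the permutations that preserve $A$ and $B$. They fix $N$ and
$\prod_{i\in A,j\in B}(x_i-x_j)$. So the left side is the right side times a
constant independent of $g$. Choose for $g$ the product of the staircase
monomials of $A$ and $B$. Then $Ng$ is the staircase monomial of $I$, and both
sides equal $1$.
\end{proof}

\begin{lemma}\label{diagonal}
Let $x=(x_1,\dots,x_a)$ and $y=(y_1,\dots,y_a)$ be disjoint sets of variables, and
let $D(x,y)=\prod_{i<j}(x_i-y_j)$. For every polynomial $g$,
$$
\langle D(x,y)\,g(y)\rangle_y\equiv g(x)\pmod{J_x}.
$$
In particular, $\langle D(x,y)\rangle_y=1$.
\end{lemma}

\begin{proof}
Let $F(x,y)$ be the divided symmetrization of $D(x,y)g(y)$ in $y$. It is
symmetric in $y$, so $F(x,0)\equiv F(x,x)$ modulo $J_x$. At $y=x$, the summand of
a permutation $\pi$ has the factor $\prod_{i<j}(x_i-x_{\pi(j)})$. This factor
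vanishes unless $\pi(j)\geq j$ for all $j$, that is, unless $\pi$ is the identity.
Hence $F(x,x)=g(x)$. The last assertion follows because
$\langle D(x,y)\rangle_y$ has degree zero.
\end{proof}

For $u_1,\dots,u_q\in S_m$ with $\sum\ell(u_t)=\binom m2$, put
$$
C(u_1,\dots,u_q)=DS(\Sch_{u_1}\cdots\Sch_{u_q}),
$$
with symmetrization in $m$ variables. This is the intersection number of $q$
Schubert varieties in general position. In particular, the coefficient of
$\Sch_\sigma$ in $\Sch_u\Sch_v$ is $C(u,v,w_0\sigma)$.

Let $P_n^k$ be the $k$-th power of the path on $[n]$. It has edges $i<j\leq i+k$,
so it is the graph $G_h$ for $h(i)=\min(i+k,n)$.

\begin{theorem}\label{universal}
Let $1\leq m\leq k$, $q\geq2$ and $n\geq(q-1)k+m$. Given $u_1,\dots,u_q\in S_m$
with $\sum\ell(u_t)=\binom m2$, define $w\in S_n$ by
\begin{align*}
w(i)&=n-m+u_1(i) &&(1\leq i\leq m),\\
w(i)&=n+1-i &&(m<i\leq k),\\
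w((t-1)k+i)&=(t-2)k+u_t(i) &&(2\leq t\leq q,\ 1\leq i\leq m),\\
w(j)&=j-k &&(\text{all other } j>k).
\end{align*}
Then $\ell(w)$ is the number of edges of $P_n^k$, and
$$
DS_{P_n^k}(\Sch_w)=C(u_1,\dots,u_q).
$$
\end{theorem}

For $k=m$, $q=3$ and $n=3m$, the one-line notation of $w$ is the concatenation of
$2m+u_1$, $u_2$ and $m+u_3$. So a single Hessenberg variety in the flags of
$\mathbb{C}^{3m}$ carries the whole multiplication table of $S_m$.

\begin{proof}
We have
$$
\ell(w)=m(n-m)+\sum_{i=m+1}^k(n-i)+\sum_t\ell(u_t)=\sum_{i=1}^k(n-i),
$$
which is the number of edges.

Cut $[n]$ into consecutive blocks $I_1,\dots,I_s$ of sizes
$$
m,\underbrace{1,\dots,1}_{k-m},\ m,\underbrace{1,\dots,1}_{k-m},\ \dots,
$$
stopping at $n$. Only the last block can be incomplete. A period consists of
$p=k-m+1$ blocks, so $I_{t+p}=(I_t+k)\cap[n]$. Let $n_t=\max I_t$, and put
$$
N_t=\prod_{i\in I_t}x_i^{\,n-n_t},\qquad M_t=N_1\cdots N_t.
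$$
Repeated use of parts (ii) and (iii) of Lemma \ref{point} gives
\begin{gather}
M_t\cdot\big(J_{I_1}+\dots+J_{I_t}+J_{[n_t+1,n]}\big)\subset J_{[n]},\label{kill}\\
\langle M_sg\rangle_{[n]}=\langle g\rangle_{I_1,\dots,I_s}.\label{split}
\end{gather}
On the right of \eqref{split} all the commuting operators
$\langle\cdot\rangle_{I_t}$ are applied.

\emph{Step 1: the polynomial $\gamma$.} Group the factors of
$\gamma=\gamma_{P_n^k}$ by the block of their smaller index. Then
$\gamma=\prod_{t=1}^{s-p}D_tR_t$, where
$$
D_t=\prod_{\substack{i\in I_t,\ j\in I_{t+p}\\ j>i+k}}(x_i-x_j),\qquad
R_t=\prod_{i\in I_t,\ j>n_{t+p}}(x_i-x_j).
$$
We claim that
\begin{equation}\label{advance}
M_{t+p-1}R_t\equiv M_{t+p}\pmod{J_{[n]}}.
\end{equation}
If $t+p=s$, then $R_t=N_s=1$ and there is nothing to prove. Otherwise $I_t$ and
$I_{t+p}$ have the same size $a$. Modulo $J_{I_t}$ we have
$$
R_t\equiv\prod_{j>n_{t+p}}(-x_j)^a.
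$$
By Lemma \ref{point}(i), this is congruent to $N_{t+p}$ modulo
$J_{[n_{t+p-1}+1,n]}$. By \eqref{kill}, the monomial $M_{t+p-1}$ multiplies both
of these ideals into $J_{[n]}$. This proves \eqref{advance}.

Applying \eqref{advance} for $t=1,\dots,s-p$, we get
$M_p\gamma\equiv M_s\prod_tD_t$. By \eqref{split}, for every homogeneous $g$ such
that $M_pg$ has degree $|E|$,
\begin{equation}\label{fold}
DS_{P_n^k}(M_pg)=\Big\langle g\prod_tD_t\Big\rangle_{I_1,\dots,I_s}.
\end{equation}

\emph{Step 2: the polynomial $\Sch_w$.} Let $u\in S_a$ and $v\in S_b$. The
permutation with one-line notation $(b+u,v)$ has Schubert polynomial
$$
(x_1\cdots x_a)^b\,\Sch_u(x_1,\dots,x_a)\,\Sch_v(x_{a+1},\dots,x_{a+b}).
$$
This is clear when $u$ and $v$ are the longest permutations. The other cases
follow by applying the divided differences $\partial_i$ with $i\neq a$. Using
this formula for each of the first $p$ blocks, we get
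$$
\Sch_w=M_p\,\Sch_{u_1}(x_1,\dots,x_m)\,\Sch_{w'}(x_{k+1},\dots,x_n),
\qquad w'(j)=w(j+k).
$$

The permutation $w'$ is a direct sum of $u_2,\dots,u_q$ and identity
permutations, with one summand for each of the blocks $I_{p+1},\dots,I_s$. Recall
from \cite[Chapter 4]{Ma} that
$\Sch_{u\times v}=\Sch_u\Sch_{1_a\times v}$. The second factor is symmetric in
$x_1,\dots,x_a$, and it becomes $\Sch_v(x_{a+1},\dots)$ when these variables are
set to zero. Let $B_t=I_{(t-1)p+1}$ be the first block of the $t$-th period. By
induction on the number of summands, $\Sch_w=M_pg$ with
$$
g\equiv\prod_{t=1}^q\Sch_{u_t}(x_{B_t})\pmod{J_{I_1}+\dots+J_{I_s}}.
$$
So we may substitute this product for $g$ on the right of \eqref{fold}.

\emph{Step 3: evaluation.} For the blocks other than the $B_t$, we have $D_r=1$
and the variable does not occur, so they may be ignored. The remaining factors
$D_r$ are the polynomials $D(x_{B_t},x_{B_{t+1}})$ of Lemma \ref{diagonal}. If
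$B_{t+1}$ is incomplete, only the first $|B_{t+1}|$ variables of $B_t$ are used.

Apply the operators $\langle\cdot\rangle_{B_t}$ starting from the last block. A
block with $t>q$, complete or not, carries no Schubert polynomial and contributes
$1$. The blocks $B_1,\dots,B_q$ are complete. For $t=q,\dots,2$, Lemma
\ref{diagonal} transfers the polynomial accumulated on $B_t$ to $B_{t-1}$. The
error lies in $J_{B_{t-1}}$, and the next operator annihilates it. We are left
with $\langle\Sch_{u_1}\cdots\Sch_{u_q}\rangle_{B_1}=C(u_1,\dots,u_q)$.
\end{proof}

\begin{remark}
Here is the geometry behind the proof, for $k=m$ and $n=qm$. The factor $M_1$
fixes a general subspace $V_m$. The Hessenberg conditions then force
$V_{tm}=V_m+XV_m+\dots+X^{t-1}V_m$, and $X$ identifies the flags in all the
quotients $V_{tm}/V_{(t-1)m}$. So the fiber over $V_m$ is the small diagonal in a
product of $q$ flag varieties. The idea of factoring an intersection number
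through such a fibration is due to Belkale--Kumar \cite{BK} and Richmond \cite{Ri}.
\end{remark}

To give the phrase ``positive rule'' a precise meaning, we use the class
$\#\mathrm P$ of functions that count objects recognizable in polynomial time.
Permutations and the functions $h$ are given by their lists of values.

\begin{corollary}\label{equivalence}
The following are equivalent.

(a) The Hessenberg coefficients $a_w(h)$ are in $\#\mathrm P$.

(b) The numbers $DS_{P_{3m}^m}(\Sch_w)$ are in $\#\mathrm P$.

(c) The Schubert structure constants of the symmetric groups are in $\#\mathrm P$.
\end{corollary}

\begin{proof}
Statement (b) is a special case of (a), and it implies (c) by Theorem
\ref{universal}.

For the remaining implication we recall the argument of \cite{AT}. Let
$\tau\in S_n$ be the dominant permutation with code $(n-h(1),\dots,n-h(n))$. The
Cauchy formula for its double Schubert polynomial \cite[Chapter 6]{Ma} reads
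\begin{equation}\label{cauchy}
\prod_{i}\prod_{j\leq n-h(i)}(x_i+y_j)=\sum\Sch_u(x)\Sch_v(y),
\end{equation}
where the sum is over $\tau=v^{-1}u$ with $\ell(\tau)=\ell(u)+\ell(v)$. Substitute
$y_j=-x_{n+1-j}$. The left side becomes $\gamma_{G_h}$, and $\Sch_v(y)$ becomes
$\Sch_{w_0vw_0}(x)$ modulo $J_{[n]}$. Hence
\begin{equation}\label{sum}
a_w(h)=\sum C(u,w_0vw_0,w)
\end{equation}
over the same pairs $(u,v)$. These pairs are recognizable in polynomial time, so
(c) implies (a).
\end{proof}

\begin{remark}
The graph $P_{3m}^m$ is covered by three cliques, so its independence number is
at most three. For independence number two there is a positive rule. Indeed,
let $k=h(1)<n$. Then $h(k+1)=n$, since otherwise $\{1,k+1,n\}$ would be
independent. So the left side of \eqref{cauchy} involves only $x_1,\dots,x_k$ and
$y_1,\dots,y_{n-k}$. The same holds for each summand on the right, as all
coefficients are nonnegative. Thus in \eqref{sum} the permutation $u$ has no
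descent after $k$, and $w_0vw_0$ has none before $k$. The structure constants of
such pairs are counted by the tableaux of Huang \cite{Hu} and by the puzzles of
Knutson and Zinn-Justin \cite{KZ}.

In particular, $P_n^k$ has a positive rule for $n\leq2k+2$. For larger $n$ it
contains all structure constants of $S_m$ with $m=\min(k,n-2k)$.
\end{remark}

\section{Walk}

We turn to the coin game. Let $S$ be a set of $n$ sites. Let $P=(p_{uv})$ be a
nonnegative matrix indexed by $S$ with row sums at most $1$. A coin moved from $u$
goes to $v$ with probability $p_{uv}$, and it is lost with the remaining
probability. We assume that a coin that keeps moving is lost almost surely. In
other words, the spectral radius of $P$ is less than $1$.

Start with $c_u$ coins at each site $u$, where $\sum c_u=n$. As long as some site
holds two or more coins, choose such a site and move one coin from it. The game
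ends almost surely. Let $\prob(c)$ be the probability that no coin is lost. This
is the probability that internal diffusion limited aggregation, in the sense of
Diaconis and Fulton \cite{DF}, produces exactly the set $S$. The proof below
also shows that it does not depend on the order of the moves.

Put $L=\mathrm{Id}-P$, and let $L_T$ be the principal submatrix of $L$ on
$T\subset S$. Then $\det L_T>0$, and $L_T^{-1}=\sum_{j\geq0}P_T^j\geq\mathrm{Id}$
entrywise. For a row vector $b\in\mathbb{R}^S_{\geq0}$ define
$$
Q_S(b)=\{y\in\mathbb{R}^S:\ y\geq0,\ yL\leq b\},\qquad W_S(b)=\Vol Q_S(b).
$$
One may think of $b$ as a divisible mass. If each site $u$ sends out the amount
$y_u$ and distributes it according to $P$, the mass that remains is $b-yL$. The
polytope consists of those $y$ that leave a nonnegative mass everywhere.

Write $\mathbf e_u$ for the basis vectors and $Q_u=Q_S(\mathbf e_u)$. The mixed
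volume is normalized by $\MV(K,\dots,K)=\Vol K$.

\begin{theorem}\label{walk}
Let $u_1,\dots,u_n\in S$ be the initial positions of the coins, listed with
multiplicities $c_u$. Then
$$
\prob(c)=n!\,\det L\cdot\MV(Q_{u_1},\dots,Q_{u_n}).
$$
Equivalently,
$\displaystyle\sum_c\prob(c)\prod_u\frac{b_u^{c_u}}{c_u!}=\det L\cdot W_S(b)$.
\end{theorem}

\begin{proof}
\emph{Step 1: $Q_S(b)=\sum_u b_uQ_u$.} First let all $b_u$ be positive. The set
$Q_S(b)$ is bounded, since $0\leq y=(yL)L^{-1}\leq bL^{-1}$ on it. If $y\geq0$ and
$y_u=0$, then $(yL)_u\leq0<b_u$. So at most one of the two inequalities indexed by
$u$ is tight at any point, and exactly one is tight at a vertex.

Hence every vertex is one of the points $y^T(b)$, $T\subset S$, where $y^T(b)$
equals $b_TL_T^{-1}$ on $T$ and zero elsewhere. Conversely, $y^T(b)$ is positive
on $T$ and satisfies the other inequalities strictly, so it is a simple vertex.
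Its normal cone does not depend on $b$, and $y^T(b)$ is linear in $b$. Therefore
the support function of $Q_S(b)$ is linear in $b$.

For $b\geq0$, the polytope $Q_S(b)$ is the decreasing intersection of the
polytopes $Q_S(b+\varepsilon\mathbf1)$. So linearity holds on the closed orthant,
and Step 1 follows. By Minkowski's theorem, $W_S$ is a homogeneous polynomial of
degree $n$. Writing $\partial_u=\partial/\partial b_u$, we have
\begin{equation}\label{mixed}
\partial_{u_1}\cdots\partial_{u_n}W_S=n!\,\MV(Q_{u_1},\dots,Q_{u_n}).
\end{equation}

\emph{Step 2: removing a site.} Define $W_{S\setminus u}$ by the matrix
$L_{S\setminus u}$, with $W_\varnothing=1$. We claim that
\begin{equation}\label{remove}
\sum_{v\in S}L_{uv}\,\partial_vW_S=W_{S\setminus u}.
\end{equation}
Let $\lambda=\mathbf e_uL$, and take $b>0$ and a small $t>0$. The part of
$Q_S(b+t\lambda)$ where $y_u\geq t$ is the translate $t\mathbf e_u+Q_S(b)$. On the
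slice $y_u=t-z$ with $0<z\leq t$, the inequality $(yL)_u\leq b_u+tL_{uu}$ holds
automatically. So this slice is a copy of $Q_{S\setminus u}(b+z\lambda)$, with the
$u$-th coordinate of the argument omitted. Therefore
$$
W_S(b+t\lambda)-W_S(b)=\int_0^tW_{S\setminus u}(b+z\lambda)\,dz.
$$
Differentiating at $t=0$ gives \eqref{remove}. Since $W_{S\setminus u}$ does not
depend on $b_u$, we also get
\begin{equation}\label{harmonic}
\partial_u\sum_{v\in S}L_{uv}\,\partial_vW_S=0.
\end{equation}

\emph{Step 3: normalization.} For $T\subset S$ put
$\partial_T=\prod_{u\in T}\partial_u$. We show by induction on $n$ that
$\partial_SW_S=1/\det L$. The case $n=0$ is trivial. Fix $u$, and consider the
column vector with entries $g_v=\partial_{S\setminus u}\partial_vW_S$. By
\eqref{harmonic}, $(Lg)_v=0$ for $v\neq u$. By \eqref{remove} and the induction
hypothesis, $(Lg)_u=1/\det L_{S\setminus u}$. Cramer's rule now gives
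$$
\partial_SW_S=g_u=\frac{(L^{-1})_{uu}}{\det L_{S\setminus u}}=\frac1{\det L}.
$$

\emph{Step 4: the game.} For a configuration $c$ of $n$ coins put
$$
F(c)=\det L\cdot\prod_u\partial_u^{c_u}\,W_S,
$$
and put $F=0$ once a coin has been lost. If $c_u\geq2$, then \eqref{harmonic} gives
$$
F(c)=\sum_vp_{uv}F(c-\mathbf e_u+\mathbf e_v).
$$
So $F$ is a bounded martingale during the game, whatever the order of the moves.
If no coin is lost, the game ends with one coin at each site, and there $F=1$ by
Step 3. Hence $\prob(c)=F(c)$, and \eqref{mixed} finishes the proof.
\end{proof}

\begin{remark}
Several special cases were known. For the simple walk on a path, Petrov
\cite{Pe} identified $n!\prob(c)$ with a divided symmetrization. It is a mixed
Eulerian number, that is, a normalized mixed volume of hypersimplices \cite{Po}.
Step 4 is a form of his argument. The biased walk on a path gives the remixed
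Eulerian numbers of Nadeau and Tewari \cite{NT3}. If all coins move to the right,
the map $y\mapsto b-yL$ takes $Q_S(b)$ to the polytope of Stanley and Pitman
\cite{SP}, whose volume enumerates parking functions. When $L$ is proportional to
a Cartan matrix, the cubical structure found in Step 1 is that of the dominant
weight polytopes \cite{BGH}.
\end{remark}

Write $p(u_1,\dots,u_n)=\prob(c)$ for the probability of filling $S$ from the
given initial positions.

\begin{corollary}\label{AF}
For every $S$ and $P$ as above,
\begin{align*}
p(u,v,u_3,\dots,u_n)^2&\geq p(u,u,u_3,\dots,u_n)\,p(v,v,u_3,\dots,u_n),\\
p(u_1,\dots,u_n)^n&\geq\prod_{i=1}^np(u_i,\dots,u_i).
\end{align*}
If $P$ is rational, the single-source probability $p(u,\dots,u)$ can be
approximated within a factor $1+\varepsilon$ by a randomized algorithm in time
polynomial in the input size and $1/\varepsilon$.
\end{corollary}

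\begin{proof}
The first inequality is the Alexandrov--Fenchel inequality for the polytopes
$Q_u$. The second is its standard consequence
$\MV(K_1,\dots,K_n)^n\geq\prod\Vol K_i$, see \cite[Chapter 7]{Sc}. Finally,
$p(u,\dots,u)=n!\det L\cdot\Vol Q_u$, and the volume of a polytope given by
rational inequalities can be approximated in this sense \cite{DFK}.
\end{proof}

Direct simulation does not give the last assertion, since the probability may be
exponentially small.

Petrov summed over the final positions of his game to obtain Postnikov's cyclic
identity \cite[Corollary 6.5]{Po}, together with a version with several empty
vertices. The same summation now works for any chain.

\begin{corollary}
Let $P$ be an irreducible stochastic matrix on a finite set $V$, let
$L=\mathrm{Id}-P$, and let $0\leq n<|V|$. For $b\in\mathbb{R}^V_{\geq0}$,
$$
\sum_{S\subset V,\ |S|=n}\det L_S\cdot\Vol Q_S(b_S)=\frac1{n!}\Big(\sum_{v\in V}b_v\Big)^n.
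$$
\end{corollary}

\begin{proof}
By irreducibility, the restriction of $P$ to any proper subset $S$ has spectral
radius less than $1$. So both sides are homogeneous polynomials of degree $n$, and
it suffices to compare their derivatives $\prod\partial_v^{c_v}$ with
$\sum c_v=n$. On the right we get $1$.

Play the game on $V$ starting from $c$. An occupied site stays occupied, and a
moving coin leaves any proper subset almost surely, so the game ends almost
surely. The final set is $S$ exactly when $c$ is supported on $S$ and no coin ever
leaves $S$. By Theorem \ref{walk}, the derivative of the summand indexed by $S$ is
the probability of this event. These probabilities add up to $1$.
\end{proof}

\end{document}
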